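\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Twisted K\"ahler-Einstein metrics via Bergman geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Ross and Sz\'ekelyhidi that a K-stable pair $(M,\beta)$ carries a twisted K\"ahler-Einstein metric. Starting from the partial $C^0$-estimate, we obtain the destabilizing degeneration from a limit of Bergman geodesics. No equation on a singular space, reductivity theorem or birational geometry is needed.
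\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a Fano manifold of dimension $n$, and write $K_M^{-1}=L\otimes T$ with $L$ ample. Suppose that $\beta\in c_1(T)$ is smooth and semipositive, and that
\begin{equation}\label{eq:beta}
 \beta=\int_{|T|}[D]\,d\mu(D)
\end{equation}
for some volume form $d\mu$ on $|T|$. A twisted K\"ahler-Einstein metric on $(M,\beta)$ is a K\"ahler form $\omega\in c_1(L)$ satisfying
\[ \Ric(\omega)=\omega+\beta. \]
The purpose of this note is to give a simpler proof of the following result of Ross-Sz\'ekelyhidi~\cite{RS}.

\begin{thm}\label{thm:main}
Every K-stable pair $(M,\beta)$ admits a twisted K\"ahler-Einstein metric.
\end{thm}

K-stability is meant in the sense of \cite{RS}: only degenerations with normal central fiber are tested, and no uniformity is assumed. For $\beta=0$ the theorem is due to Chen-Donaldson-Sun~\cite{CDS} (see also Tian~\cite{Tian} and Chen-Sun-Wang~\cite{CSW}). The proof in \cite{RS}, which follows Datar-Sz\'ekelyhidi~\cite{DSz}, starts from the partial $C^0$-estimate and compactness theorem of Liu-Sz\'ekelyhidi~\cite{LS}. It constructs a weak twisted K\"ahler-Einstein metric on a singular limit space, and proves reductivity and the vanishing of a Futaki invariant there. It then approximates the twisting current by tuples of divisors, so that Luna's slice theorem applies, and removes the resulting error by a finiteness argument. A second approach, due to Berman-Boucksom-Jonsson~\cite{BBJ} and simplified by Zhang~\cite{Zhang}, assumes uniform stability. To reach K-stability this way one needs the finite generation theorem of Liu-Xu-Zhuang~\cite{LXZ}, and with it the minimal model program and the boundedness of complements. There are also short deductions of existence from the partial $C^0$-estimate, going back to Tian and Paul, but they require stability along arcs rather than one-parameter subgroups (see Dervan-Reboulet~\cite{DR}).

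We keep the starting point of \cite{RS}, namely the theorem of \cite{LS}, and we do not simplify its proof. It is a general statement about metrics with a lower Ricci bound. All the subsequent steps listed above are dropped. The estimates replacing them concern smooth metrics on $M$, and rest on the Aubin-Yau theory, Chen's $\epsilon$-geodesics and Berndtsson's positivity theorem.

The idea is as follows. If the continuity method diverges, we join its $L^2$-norms on $H^0(M,L^m)$ to a fixed norm by geodesics in the space of Hermitian norms, and take a limiting ray. The partial $C^0$-estimate says nothing directly about this ray, since the only metrics known to have a lower Ricci bound have escaped to infinity. However, the K\"ahler geodesics with the same endpoints consist of almost minimizers of a Ding functional. We show that one step of the Ricci iteration turns an almost minimizer into a nearby metric of positive Ricci curvature (Proposition~\ref{prop:smooth}). As a result there are such metrics within sublinear distance of the ray (Proposition~\ref{prop:track}). The degeneration defined by the ray converges exponentially fast, so sublinear errors are harmless, and we find that its central fiber is normal and that it destabilizes.

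Several ingredients have earlier sources. The Ricci iteration is taken from Rubinstein~\cite{Rub}. Destabilizing rays are obtained as limits of segments in Darvas-He~\cite{DH} and in \cite{BBJ}, and Berman~\cite{Berman} conjectured that the ray arising from the continuity method on a K-unstable Fano variety comes from a special degeneration. The comparison of $L^2$-norms with a geodesic of norms is Berndtsson's maximum principle~\cite{Ber18}, which is also central in \cite{Zhang}. Moser-Trudinger inequalities with large exponent are due to Berman-Berndtsson~\cite{BB}. Our derivation of one is a smooth version of the envelope method of \cite{DGL}, using an auxiliary equation in the spirit of \cite{GPT}. Irrational degenerations are perturbed to rational ones as in \cite{CSW}, and the final comparison of Mabuchi energies follows an idea of Tian (see \cite[Section 6]{BHJ}).

Section~\ref{sec:K} recalls K-stability and proves two elementary lemmas about real one-parameter groups. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

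\section{K-stability}\label{sec:K}
We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and $\Ric(\nu)=-dd^c\log\nu\in c_1(M)$ for a volume form $\nu$. Fix a Hermitian metric $|\cdot|$ on $L$ with curvature $\omega_0>0$, and let $\Omega$ be the volume form of mass one with $\Ric(\Omega)=\omega_0+\beta$. Let $\cH$ be the space of smooth functions $u$ with $\omega_u=\omega_0+dd^cu>0$, and put $\MA(u)=V^{-1}\omega_u^n$, where $V=L^n$. The Monge-Amp\`ere energy is determined by $E(0)=0$ and
\[ E(u)-E(v)=\frac{1}{(n+1)V}\sum_{j=0}^n\int_M(u-v)\,\omega_u^j\wedge\omega_v^{n-j}. \]
It is increasing and concave, its derivative at $u$ is $\MA(u)$, and $E(u+\kappa)=E(u)+\kappa$ for constants $\kappa$. Concavity and the formula above give
\begin{gather}
 E(u)-E(v)\le\int_M(u-v)\,\MA(v), \label{eq:E1}\\
 \int_M(u-v)\,\MA(v)\le(n+1)\big(E(u)-E(v)\big)\quad\text{if }u\ge v. \label{eq:E2}
\end{gather}
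The twisted Mabuchi functionals are
\begin{equation}\label{eq:M}
 \cM_t(u)=\int_M\log\left(\frac{\MA(u)}{e^{-tu}\Omega}\right)\MA(u)-tE(u).
\end{equation}
By \eqref{eq:E1} we have $\int u\,\MA(u)\le E(u)$, so $\cM_t(u)$ is non-increasing in $t$.

Embed $M\subset\mathbf{P}^N$ by a basis $\sigma_0,\dots,\sigma_N$ of $H^0(M,L^m)$, and let $\omega_{FS}$ be the Fubini-Study form in $\frac1m c_1(\mathcal{O}(1))$. For $\lambda\in\mathbf{R}^{N+1}$ we write $|\lambda|=\max|\lambda_i|$ and
\[ g^\lambda_s=\mathrm{diag}(e^{s\lambda_i/2}),\qquad
 b^\lambda_s=\frac1m\log\sum_i e^{s\lambda_i}|\sigma_i|^2,\qquad
 \theta_\lambda=\frac{\sum\lambda_i|z_i|^2}{m\sum|z_i|^2}. \]
Then $b_s^\lambda\in\cH$ is a potential for $(g_s^\lambda)^*\omega_{FS}$, and its $s$-derivative is $\theta_\lambda\circ g_s^\lambda$.

The Hilbert scheme containing $M$ embeds equivariantly in $\mathbf{P}(W)$, for a rational representation $W$ of $GL(N+1)$. Let $x\in W$ represent $M$, and decompose it as $x=\sum x_\chi$ into non-zero weight vectors for the diagonal torus. Let $p$ be the largest of the numbers $\chi(\lambda)$ that occur, and let $x_\lambda$ be the sum of the $x_\chi$ with $\chi(\lambda)=p$. For some $\epsilon_0>0$ we then have
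\begin{equation}\label{eq:exp}
 e^{-sp/2}\,g_s^\lambda x=x_\lambda+O(e^{-\epsilon_0 s})\quad\text{as }s\to\infty.
\end{equation}
So $g_s^\lambda M$ converges to the subscheme $Z_\lambda$ represented by $x_\lambda$. The same argument in the Chow variety shows that $g_s^\lambda D$ converges to a cycle $D_\lambda$ for each $D\in|T|$. By \eqref{eq:beta} and dominated convergence, $(g_s^\lambda)_*\beta$ converges weakly on $\mathbf{P}^N$ to
\[ \gamma_\lambda=\int_{|T|}[D_\lambda]\,d\mu(D). \]
For integral $\lambda$ these are the limits as $\zeta\to0$ under the $\mathbf{C}^*$-action $\mathrm{diag}(\zeta^{-\lambda_i})$. Every $\mathbf{C}^*$-action on $\mathbf{P}^N$ has this form in a suitable basis.

\begin{defn}[\cite{RS}]
An embedding as above and an integral vector $\lambda$ form a special degeneration if $Z_\lambda$ is a normal variety. Its twisted Futaki invariant is
\begin{equation}\label{eq:Fut}
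 \Fut_\beta(\lambda)=DF(\lambda)+nV^{-1}\int_{Z_\lambda}\theta_\lambda\,(\gamma_\lambda-c\,\omega_{FS})\wedge\omega_{FS}^{n-1},
\end{equation}
where $DF$ is the Donaldson-Futaki invariant and $c=V^{-1}\,T\cdot L^{n-1}$. We call $(M,\beta)$ K-stable if $\Fut_\beta>0$ for all non-trivial special degenerations.
\end{defn}

We will only apply this to degenerations acting non-trivially on $Z_\lambda$. By homogeneity we may allow $\lambda$ to be rational. Recall from \cite{Don} that $DF(\lambda)$ is a fixed linear combination of the two leading coefficients of the total weight of $\lambda$ on $H^0(Z_\lambda,\mathcal{O}(k))$, a polynomial in $k$ for large $k$. When $Z_\lambda$ is reduced, the theorem of Paul-Tian~\cite{PT} (see also \cite{BHJ}) says that the K-energy of $b_s^\lambda$ is $DF(\lambda)s+o(s)$. As in \cite{RS}, this fixes the sign and normalization of $DF$.

The variation of $\cM_1$ at $u$ is $-nV^{-1}\int\dot u\,(\Ric(\omega_u)-\omega_u-\beta)\wedge\omega_u^{n-1}$. Hence, along $b_s^\lambda$, the difference between $\cM_1$ and the K-energy has derivative
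\[ nV^{-1}\int_{g_s^\lambda M}\theta_\lambda\,\big((g_s^\lambda)_*\beta-c\,\omega_{FS}\big)\wedge\omega_{FS}^{n-1}. \]
This converges to the last term of \eqref{eq:Fut}. So for any special degeneration
\begin{equation}\label{eq:slope}
 \Fut_\beta(\lambda)=\lim_{s\to\infty}s^{-1}\cM_1(b_s^\lambda).
\end{equation}

Let $\cU$ be the subset of the Hilbert scheme consisting of normal varieties that lie in no hyperplane. It is $GL(N+1)$-invariant. It is also open, by \cite[12.2.4]{EGA} and the semicontinuity of $h^0(\mathcal{I}_Z(1))$. Our first lemma says that subexponential errors can be ignored when checking that $Z_\lambda\in\cU$.

\begin{lem}\label{lem:normal}
Let $\lambda\in\mathbf{R}^{N+1}$ and $s_j\to\infty$, and let $A_j\in GL(N+1)$ satisfy $\Vert A_j^{\pm1}\Vert\le e^{o(s_j)}$. If $A_jg^\lambda_{s_j}M$ converges to a point of $\cU$, then $Z_\lambda\in\cU$.
\end{lem}
\begin{proof}
The operators induced by $A_j^{\pm1}$ on $W$ also have norm at most $e^{o(s_j)}$. By \eqref{eq:exp},
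\[ e^{-s_jp/2}A_jg_{s_j}^\lambda x=A_jx_\lambda+O(e^{-\epsilon_0s_j+o(s_j)}),
 \qquad \Vert A_jx_\lambda\Vert\ge e^{-o(s_j)}. \]
Therefore $A_jZ_\lambda$ has the same limit in $\mathbf{P}(W)$ as $A_jg_{s_j}^\lambda M$. Since $\cU$ is open, it contains $A_jZ_\lambda$ for large $j$. By invariance it contains $Z_\lambda$.
\end{proof}

The second lemma deals with irrational weights.

\begin{lem}\label{lem:rational}
Suppose that the entries of $\lambda\in\mathbf{R}^{N+1}$ are not all equal, that $Z_\lambda\in\cU$, and that for some $C$
\begin{equation}\label{eq:hyp}
 \liminf_{s\to\infty}s^{-1}\cM_1(b_s^\eta)\le C|\eta-\lambda|\quad\text{for all }\eta\in\mathbf{R}^{N+1}.
\end{equation}
Then $(M,\beta)$ is not K-stable.
\end{lem}
\begin{proof}
Let $\mathfrak{t}\subset\mathbf{R}^{N+1}$ be the smallest rational subspace containing $\lambda$. An integral linear form vanishing at $\lambda$ vanishes on $\mathfrak{t}$. Consider the finitely many weights of $W$ and of the representation containing the Chow forms of the divisors in $|T|$. There is a neighborhood $B$ of $\lambda$ in $\mathfrak{t}$ such that, for any two of these weights, $\chi(\eta)-\chi'(\eta)$ is positive, zero or negative independently of $\eta\in B$. It follows that for $\eta\in B$ we have $Z_\eta=Z_\lambda$, and $D_\eta=D_\lambda$ for every $D$, so that $\gamma_\eta=\gamma_\lambda$.

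Each rational $\eta\in B$ thus gives a special degeneration. After shrinking $B$, the entries of $\eta$ are not all equal, so its fixed set in $\mathbf{P}^N$ is a disjoint union of proper linear subspaces. Since $Z_\lambda\in\cU$, the action on $Z_\lambda$ is non-trivial.

Because $Z_\eta$ and $\gamma_\eta$ do not vary, both terms in \eqref{eq:Fut} are linear in $\eta$. So $\Fut_\beta$ agrees on the rational points of $B$ with a linear function $F$ on $\mathfrak{t}$. Letting these points tend to $\lambda$, we get $F(\lambda)\le0$ from \eqref{eq:slope} and \eqref{eq:hyp}. But $\lambda$ is a convex combination of rational points of $B$, so $\Fut_\beta\le0$ at one of them.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
We assume from now on that $(M,\beta)$ has no twisted K\"ahler-Einstein metric, and we will construct a vector $\lambda$ as in Lemma~\ref{lem:rational}. We begin with the continuity path and the known results that we need.

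\subsection{The continuity method}
Consider the equations
\begin{equation}\label{eq:cont}
 \MA(\phi_t)=e^{-t\phi_t}\Omega,\qquad t\in[0,1].
\end{equation}
Their solutions satisfy $\Ric(\omega_{\phi_t})=t\omega_{\phi_t}+(1-t)\omega_0+\beta$. We recall three standard facts \cite{Yau,Aubin} about equations $\MA(\phi)=e^{-t\phi}\nu_t$, where $\nu_t$ is a smooth family of volume forms with $\int\nu_0=1$. They can be solved for small $t\ge0$. A solution with $t>0$ and $\Ric(\omega_\phi)>t\omega_\phi$ persists for nearby $t$. Finally, a bound on $\sup|\phi|$ implies bounds of all orders. Our assumption therefore gives $t_*\in(0,1]$ such that \eqref{eq:cont} has a solution for each $t<t_*$, and
\begin{equation}\label{eq:blowup}
 \sup_M|\phi_t|\to\infty\quad\text{as }t\to t_*.
\end{equation}
Define
\[ \cH_+=\{\psi\in\cH\,:\,\Ric(\omega_\psi)\ge\tfrac14t_*\,\omega_\psi\}. \]

We regard Hermitian norms on $H^0(M,L^m)$ as quadratic forms, and let $d(H,H')$ be the least $\rho$ with $e^{-\rho}H\le H'\le e^\rho H$. For an $H$-orthonormal basis $\sigma_i$, put
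\[ \FS(H)=\frac1m\log\sum_i|\sigma_i|^2=\frac1m\log\sup_{\sigma\ne0}\frac{|\sigma|^2}{H(\sigma)}. \]
Thus $|\FS(H)-\FS(H')|\le d(H,H')$. For $\psi\in\cH$ we write $|\sigma|_\psi^2=|\sigma|^2e^{-m\psi}$ and
\[ G_\psi(\sigma)=\int_M|\sigma|_\psi^2\,\MA(\psi). \]
The metrics in $\cH_+$ have fixed volume and, by Myers' theorem, bounded diameter. So the extension by Liu-Sz\'ekelyhidi of the work of Donaldson-Sun~\cite{DS} applies to them.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{LS}}]\label{thm:LS}
There are $m$ and $C$, with $L^m$ very ample, such that the following hold.
\begin{enumerate}
\item[(a)] For $\psi\in\cH_+$ and $\sigma\in H^0(M,L^m)$ we have $|\sigma|_\psi^2+|\nabla\sigma|_\psi^2\le CG_\psi(\sigma)$, with the connection and norms defined by $\psi$.
\item[(b)] For $\psi\in\cH_+$ we have $|\FS(G_\psi)-\psi|\le C$.
\item[(c)] Given $\psi_j\in\cH_+$, embed $M$ in $\mathbf{P}^N$ by $G_{\psi_j}$-orthonormal bases. Then a subsequence of the images converges to a point of $\cU$.
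\end{enumerate}
\end{thm}

Here (a) is the usual Moser iteration estimate \cite[Proposition 2.1]{DS}, which needs only the lower Ricci bound, and (b) is the partial $C^0$-estimate. Part (c) is the convergence to a normal variety in \cite[Theorem 1.1]{LS}, whose embeddings are given by orthonormal bases as in \cite[Section 4]{DS}. For a normal limit of multiplicity one, convergence of cycles and convergence in the Hilbert scheme agree, by \cite[III.9.11]{Har}. The limit lies in no hyperplane because of (a). Indeed a section with $G_\psi(\sigma)=1$ has $|\sigma|_\psi\ge1$ at some point, and the image of that point has a definite distance from the hyperplane defined by $\sigma$.

We fix this $m$. From now on $C$ denotes constants, varying from line to line, that depend only on $M,\omega_0,\beta,t_*$, $m$ and the metric on $L$. If $\psi\in\cH_+$ and $d(H,G_\psi)\le\rho$, then
\begin{equation}\label{eq:near}
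 |\FS(H)-\psi|\le\rho+C,\qquad \omega_{\FS(H)}\le Ce^{2\rho}\omega_\psi.
\end{equation}
The first bound follows from (b). For the second, an $H$-orthonormal basis satisfies $\sum|\nabla\sigma_i|_\psi^2\le Ce^\rho$ and $\sum|\sigma_i|_\psi^2\ge C^{-1}e^{-\rho}$. The trace of $\omega_{\FS(H)}$ with respect to $\omega_\psi$ is at most a constant times the ratio of these two sums.

A subgeodesic is a smooth path $u_s\in\cH$, $s\in[0,\ell]$, such that $U(\cdot,z)=u_{\mathrm{Re}\,z}$ satisfies $\omega_0+dd^cU\ge0$ on the product of $M$ with the strip $0\le\mathrm{Re}\,z\le\ell$. Subgeodesics are convex in $s$, and the paths $b_s^\lambda$ are examples. We use two results about them.

\begin{thm}[Chen~\cite{Chen}]\label{thm:chen}
Given $\ell,\epsilon>0$, any $u_0,u_\ell\in\cH$ are joined by a subgeodesic $u_s$ such that $0\le\frac{d^2}{ds^2}E(u_s)\le\epsilon$, and such that $u_s\ge b_s-\epsilon$ for every subgeodesic $b_s$ with $b_0\le u_0$ and $b_\ell\le u_\ell$.
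\end{thm}

These are Chen's approximate geodesics. They converge uniformly to the weak geodesic, which dominates all such $b_s$.

\begin{thm}[Berndtsson {\cite[Theorem 1.2]{Ber09}}]\label{thm:bo}
Let $u_s$ be a subgeodesic, $l\ge0$ an integer, $t\ge0$, and $\nu$ a volume form with $\Ric(\nu)\ge t\omega_0$. Define norms on $H^0(M,L^l)$ by
\[ Q_s(\sigma)=\int_M|\sigma|^2e^{-(l+t)u_s}\nu. \]
Then $\log Q^*_{\mathrm{Re}\,z}(\xi(z))$ is subharmonic for every holomorphic map $\xi$ from the strip to $H^0(M,L^l)^*$. In particular, taking $l=0$, the function $-\log\int e^{-tu_s}\nu$ is convex.
\end{thm}

This is the positivity of the direct image, applied to the metric on $L^l\otimes K_M^{-1}$ with curvature $(l+t)(\omega_0+dd^cU)+\Ric(\nu)-t\omega_0\ge0$.

\subsection{The Ding functional and the Ricci iteration}
The last two theorems give the well-known Moser-Trudinger inequality (see \cite{Ber15}): if $\Ric(\omega_\psi)\ge\tau\omega_\psi$ with $\tau>0$, then
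\begin{equation}\label{eq:MT}
 \log\int_Me^{\tau(\psi-w)}\,\MA(\psi)\le\tau\big(E(\psi)-E(w)\big)\quad\text{for all }w\in\cH.
\end{equation}
To see this, join $w_0=\psi$ to $w_1=w$ using Theorem~\ref{thm:chen}. The function $-\log\int e^{\tau(\psi-w_s)}\MA(\psi)$ is convex and vanishes at $s=0$. Its derivative there is $\tau\frac{d}{ds}E(w_s)|_{s=0}\ge\tau(E(w)-E(\psi)-\epsilon)$. Evaluating at $s=1$ and letting $\epsilon\to0$ gives \eqref{eq:MT}.

The twisted Ding functional is $\cD_t(u)=-tE(u)-\log\int e^{-tu}\Omega$. Jensen's inequality, and \eqref{eq:MT} with $\psi=\phi_t$ and $\tau=t$, give
\begin{equation}\label{eq:min}
 \cM_t(u)\ge\cD_t(u)\ge-tE(\phi_t)\qquad\text{for }u\in\cH,\ 0<t<t_*.
\end{equation}
Since $\cD_t(0)=0$, we have $E(\phi_t)\ge0$.

The next result is the main estimate. In its statement $t\delta=\cD_t(u)-\inf\cD_t$, so $\delta\ge0$ measures how far $u$ is from being a minimizer.

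\begin{prop}\label{prop:smooth}
Let $t\in[t_*/2,t_*)$, let $u\in\cH$ satisfy $\int e^{-tu}\Omega=1$, and put $\delta=E(\phi_t)-E(u)$. There is a $\psi\in\cH_+$ such that $\MA(\psi)=e^{-t(u+\psi)/2}\Omega$ and
\begin{equation}\label{eq:smooth}
 u\le\psi+C(1+\delta),\qquad \log\int_Me^{m(\psi-u)}e^{-tu}\Omega\le C(1+\delta).
\end{equation}
\end{prop}
\begin{proof}
For $\tau\in[0,t/2]$ consider the equation
\begin{equation}\label{eq:tau}
 \MA(\psi)=e^{\tau(u-\psi)}e^{-tu}\Omega.
\end{equation}
Any solution satisfies
\[ \Ric(\omega_\psi)=\tau\omega_\psi+(t-\tau)\omega_u+(1-t)\omega_0+\beta>\tau\omega_\psi. \]
So to reach $\tau=t/2$ it suffices to bound $\sup|\psi|$ for $\tau$ away from zero, and the solution at $\tau=t/2$ will lie in $\cH_+$.

Let $\psi$ be a solution with $\tau>0$, and set
\[ a=\int_M(u-\psi)\,\MA(\psi),\qquad a'=E(\psi)-E(u). \]
By \eqref{eq:tau} we have $\int e^{\tau(\psi-u)}\MA(\psi)=1$. Hence $a\ge0$ by Jensen's inequality, and $a'\ge0$ by \eqref{eq:MT}. Substituting \eqref{eq:tau} in \eqref{eq:M} gives $\cM_t(\psi)=-(t-\tau)a-tE(\psi)$, so \eqref{eq:min} yields
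\[ (t-\tau)a+ta'\le t\delta. \]
Thus $a\le2\delta$ and $a'\le\delta$.

We have $\Delta_{\omega_\psi}(u-\psi)\ge-n$. The lower bound for the Green function of a metric with $\Ric(\omega_\psi)\ge\tau\omega_\psi$ (see \cite[Theorem 3.2]{BM}) then gives $u-\psi\le a+C/\tau$. Therefore
\begin{equation}\label{eq:v}
 v:=\psi-u+2\delta+C/\tau\ge0,\qquad \int_Mv\,\MA(u)\le(n+1)(3\delta+C/\tau),
\end{equation}
where the second inequality comes from \eqref{eq:E2}. Since $\Delta_{\omega_u}v\ge-n$, Green's formula for the fixed metric $\omega_u$ now bounds $\sup v$, uniformly for $\tau$ away from zero. This bound depends on $u$, but it is only used to conclude that \eqref{eq:tau} can be solved at $\tau=t/2$. We fix this value of $\tau$. The first estimate in \eqref{eq:smooth} is then contained in \eqref{eq:v}.

For the second estimate we need to raise the exponent in \eqref{eq:MT}. Let $q=1+m/\tau$, so that $1<q\le C$. By the Aubin-Yau theorem \cite{Yau} there is a $w\in\cH$ solving
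\[ \MA(w)=q^ne^{f}\,\MA(u),\qquad\text{where } f=w-\psi+qv. \]
At a maximum point of $f$ we have $\omega_w\le q\omega_u-(q-1)\omega_\psi\le q\omega_u$, and so $e^f\le1$ there. Thus $f\le0$ everywhere, that is, $qv\le\psi-w$. Using \eqref{eq:tau} and $\psi-u\le v$, and then \eqref{eq:MT}, we obtain
\[ \log\int_Me^{m(\psi-u)}e^{-tu}\Omega\le\log\int_Me^{\tau qv}\,\MA(\psi)\le\tau\big(E(\psi)-E(w)\big). \]
Finally, by \eqref{eq:E1} and the inequalities $e^f\le1$ and $-fe^f\le1$,
\[ E(\psi)-E(w)\le q^n\int_M(qv-f)e^f\,\MA(u)\le q^{n+1}\int_Mv\,\MA(u)+q^n. \]
By \eqref{eq:v} this is at most $C(1+\delta)$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
Choose $t_k\in[t_*/2,t_*)$ tending to $t_*$, and write $\phi^k=\phi_{t_k}$. Let $H_0(\sigma)=\int|\sigma|^2\Omega$ and $\ell_k=d(H_0,G_{\phi^k})$. By \eqref{eq:near} we have $|\phi^k|\le\ell_k+C$, so $\ell_k\to\infty$ by \eqref{eq:blowup}.

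Diagonalize $G_{\phi^k}$ in an $H_0$-orthonormal basis $\sigma_i^k$, and write its eigenvalues as $e^{-\ell_k\lambda_i^k}$, so that $|\lambda^k|=1$. Let $H_s^k$ be the norm with orthonormal basis $e^{s\lambda_i^k/2}\sigma_i^k$. Then $H^k_0=H_0$ and $H^k_{\ell_k}=G_{\phi^k}$. After passing to a subsequence, $\sigma_i^k\to\sigma_i$ and $\lambda^k\to\lambda$. For each fixed $s$, the norms $H_s^k$ then converge to the norm $H_s$ with orthonormal basis $e^{s\lambda_i/2}\sigma_i$. We embed $M$ using the $\sigma_i$, so that $\FS(H_s)=b_s^\lambda$ in the notation of Section~\ref{sec:K}.

The entries of $\lambda$ are not all equal. Otherwise $\lambda=\pm(1,\dots,1)$, and Theorem~\ref{thm:LS}(b) would give $\phi^k/\ell_k\to\pm1/m$ uniformly, contradicting $\int e^{-t_k\phi^k}\Omega=1$. The other hypotheses of Lemma~\ref{lem:rational} will follow from the next result.

\begin{prop}\label{prop:track}
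Let $t\in[t_*/2,t_*)$ and $s>0$, and put $R=1+E(\phi_t)+(t_*-t)s$. There is a $\psi\in\cH_+$ such that
\[ d(G_\psi,H_s)\le CR,\qquad \MA(\psi)\le e^{CR}e^{-t\psi}\Omega,\qquad E(\psi)\ge-CR. \]
\end{prop}
\begin{proof}
Fix $k$ so large that $t_k>t$, $\ell_k>s$ and $d(H_s^k,H_s)\le1$. Let $u_r$, $r\in[0,\ell_k]$, be the path from $0$ to $\phi^k$ given by Theorem~\ref{thm:chen}, with $\epsilon=\min(1,\ell_k^{-2})$. We have
\begin{equation}\label{eq:us}
 E(u_s)\ge-1,\qquad \int_Me^{-t_ku_s}\Omega\ge1,\qquad b_s^\lambda-C\le u_s\le s+C.
\end{equation}
The first inequality holds because $E\ge0$ at both endpoints and $\frac{d^2}{dr^2}E(u_r)\le\ell_k^{-2}$. The second holds because $-\log\int e^{-t_ku_r}\Omega$ is convex and vanishes at both endpoints. For the lower bound on $u_s$ we compare with the subgeodesic $\FS(H_r^k)-C$, which lies below $u_r$ at the endpoints by Theorem~\ref{thm:LS}(b). The upper bound follows from convexity, which gives $u_s\le(s/\ell_k)\phi^k$. Since $b_s^\lambda\ge-s-C$, we also get $|u_s|\le s+C$.

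Next consider the norms
\[ Q_r(\sigma)=\int_M|\sigma|^2e^{-(m+t_k)u_r}\Omega. \]
They agree with $H_r^k$ at $r=0$ and, by \eqref{eq:cont}, at $r=\ell_k$. For a unit vector $(y_i)\in\mathbf{C}^{N+1}$, define $\xi(z)\in H^0(M,L^m)^*$ by $\xi(z)(\sigma_i^k)=y_ie^{-z\lambda_i^k/2}$. This has norm one for the dual of $H^k_{\mathrm{Re}\,z}$. The bounded function $\log Q^*_{\mathrm{Re}\,z}(\xi(z))$ therefore vanishes on the boundary of the strip. It is subharmonic by Theorem~\ref{thm:bo}, and so it is non-positive. As $(y_i)$ was arbitrary, $Q_s^*\le(H_s^k)^*$, which gives
\begin{equation}\label{eq:max}
 Q_s\ge H_s^k\ge e^{-1}H_s.
\end{equation}

Put $\kappa=t^{-1}\log\int e^{-tu_s}\Omega$ and $u=u_s+\kappa$, so that $\int e^{-tu}\Omega=1$. Since $|(t_k-t)u_s|\le CR$, the second inequality in \eqref{eq:us} gives $\kappa\ge-CR$. The first gives
\[ 0\le\delta:=E(\phi_t)-E(u)\le R-\kappa. \]
Hence $|\kappa|+\delta\le CR$. Let $\psi\in\cH_+$ be obtained from $u$ by Proposition~\ref{prop:smooth}. By \eqref{eq:us} and \eqref{eq:smooth},
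\begin{equation}\label{eq:sandwich}
 b_s^\lambda-CR\le u\le\psi+CR.
\end{equation}
Every section satisfies $|\sigma|^2\le H_s(\sigma)e^{mb_s^\lambda}$, so \eqref{eq:sandwich} implies $G_\psi\le e^{CR}H_s$. In the other direction, \eqref{eq:max}, Theorem~\ref{thm:LS}(a) and \eqref{eq:smooth} give
\begin{align*}
 H_s(\sigma)\le eQ_s(\sigma)&\le e^{CR}\int_M|\sigma|^2e^{-(m+t)u}\Omega\\
 &\le e^{CR}G_\psi(\sigma)\int_Me^{m(\psi-u)}e^{-tu}\Omega\le e^{CR}G_\psi(\sigma).
\end{align*}
This proves that $d(G_\psi,H_s)\le CR$. Now \eqref{eq:near} gives $\psi\le b_s^\lambda+CR$, and so $|\psi-u|\le CR$ by \eqref{eq:sandwich}. The remaining two claims follow, since $\MA(\psi)=e^{-t(u+\psi)/2}\Omega$ and $E(u)\ge-1+\kappa$.
\end{proof}

Apply the proposition with $t=t_j$ and $s=s_j:=j(1+E(\phi_{t_j}))$, and denote the resulting data by $R_j$ and $\psi_j$. Then $s_j\to\infty$, and
\[ R_j/s_j=1/j+t_*-t_j\to0. \]
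Since $d(G_{\psi_j},H_{s_j})\le CR_j$, there is a matrix $A_j$ with $\Vert A_j^{\pm1}\Vert\le e^{CR_j}$ taking the basis $e^{s_j\lambda_i/2}\sigma_i$ to a $G_{\psi_j}$-orthonormal one. By Theorem~\ref{thm:LS}(c), a subsequence of $A_jg_{s_j}^\lambda M$ converges in $\cU$. Lemma~\ref{lem:normal} shows that $Z_\lambda\in\cU$.

It remains to check \eqref{eq:hyp}. Given $\eta\in\mathbf{R}^{N+1}$, the potential $b=b_{s_j}^\eta$ equals $\FS(H)$ for a norm $H$ with $d(H,H_{s_j})=|\eta-\lambda|s_j$. Setting $\rho_j=R_j+|\eta-\lambda|s_j\geq 1$, we have $d(H,G_{\psi_j})\le C\rho_j$. So \eqref{eq:near} gives $|b-\psi_j|\le C\rho_j$ and $\MA(b)\le e^{C\rho_j}\MA(\psi_j)$. Combined with Proposition~\ref{prop:track}, these yield
\[ \MA(b)\le e^{C\rho_j}e^{-t_jb}\Omega,\qquad E(b)\ge-C\rho_j. \]
From the definition \eqref{eq:M} we conclude that
\[ \cM_1(b_{s_j}^\eta)\le\cM_{t_j}(b_{s_j}^\eta)\le C\big(R_j+|\eta-\lambda|s_j\big). \]
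Dividing by $s_j$ and letting $j\to\infty$ gives \eqref{eq:hyp}. By Lemma~\ref{lem:rational} the pair $(M,\beta)$ is not K-stable, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
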